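\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\td}{\tau_\partial}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title{A short proof of the Champagnat--Villemonais Lyapunov criterion for uniform convergence of conditional distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the non-linear Lyapunov criterion of Champagnat and Villemonais for uniform exponential convergence to a quasi-stationary distribution. Weighting the drift inequality by a power of time makes it linear, and averaging it over time replaces the hitting time estimates. One of the three assumptions of the criterion turns out to be unnecessary. We also recover the applications to Lotka--Volterra birth and death processes and Feller diffusions.
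\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $(X_t,t\geq 0)$ be a Markov process on a disjoint union $E\cup\partial$, which stays in $\partial$ after the hitting time $\td$ of this set. A probability measure $\nu_{QSD}$ on $E$ is \emph{quasi-stationary} if $\PP_{\nu_{QSD}}(X_t\in\cdot\mid t<\td)=\nu_{QSD}$ for every $t\geq0$. We are concerned with the existence of constants $C,\gamma>0$ such that
\begin{equation}
\label{eq:conv}
\|\PP_\mu(X_t\in\cdot\mid t<\td)-\nu_{QSD}\|_{TV}\leq Ce^{-\gamma t}
\end{equation}
for all $t\geq 0$ and all probability measures $\mu$ on $E$. Here $\|\mu\|_{TV}=\sup_{|f|\leq1}|\mu(f)|$.

Champagnat and Villemonais~\cite[Theorem~2.4]{CV} proved~\eqref{eq:conv} under three assumptions. The first concerns two bounded functions $V$ and $\varphi$, and its main part is the drift inequality
\[
LV+C_2\,\frac{V^{1+\eps}}{\varphi^\eps}\leq C_3\varphi ,
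\]
where $L$ is the generator. The second consists of local Doeblin and Harnack inequalities. The third asks for exponential moments of the time needed to enter a bounded set. Our aim is to give a simpler proof of their theorem, which moreover does not use the third assumption.

The proof in~\cite{CV} differentiates the quotient $\EE_xV(X_t)/\EE_x\varphi(X_t)$, derives a non-linear differential inequality for it, and bounds its solutions. It then splits the paths at their first entry into a bounded set. Finally it invokes the main theorem of~\cite{CV16}, by which~\eqref{eq:conv} is equivalent to the existence of $T,M>0$ and of a non-zero measure $\alpha$ on $E$ such that
\begin{itemize}
\item[(A1)] $\PP_x(X_T\in\cdot\mid T<\td)\geq\alpha$ for all $x\in E$;
\item[(A2)] $\PP_x(t<\td)\leq M\int_E\PP_y(t<\td)\,\alpha(dy)$ for all $x\in E$ and $t\geq0$.
\end{itemize}
The same scheme appears for countable spaces in~\cite{CV16b}. The later Harris-type theorems of~\cite{CV23,BCGM} use linear drift conditions, but by themselves they give~\eqref{eq:conv} only with a constant $C$ depending on $\mu$. We know of no other proof of the criterion.

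We also go through (A1) and (A2), but we obtain them by integrating the drift inequality over $[0,1]$ against two weights. With the weight $t^{1+1/\eps}$, the initial value disappears and the non-linear term absorbs the derivative of the weight. This gives $\EE_xV(X_1)\leq A\,\EE_x\varphi(X_1)$, hence (A1). With the weight $1$, we get a bound on a time average, and this gives (A2) by a one-step recursion. We include a direct proof that (A1) and (A2) imply~\eqref{eq:conv}, so that the argument relies on no outside result.

Several ingredients are borrowed. Lyapunov functions with a time weight that vanishes at the initial time are a known tool for heat kernel bounds~\cite{Spina,KLR}. Time averages of drift inequalities are classical~\cite{MT}, and they are used for conditioned chains in~\cite{CV16b}. Comparisons between a rate of decay outside a set and a rate of survival, such as our recursion, are at the heart of~\cite{CV23,BCGM}. The removal of the localization in Section~\ref{sec:pf-prop} and the passage from~\eqref{eq:fixed} to (A1) are condensed from~\cite{CV}. The last step is the Markov--Doeblin oscillation argument, applied to an implication due to~\cite{CV16} (see also~\cite{BCG}). Our contribution is the derivation of the two estimates of Proposition~\ref{prop:key} and the observation that they suffice.

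\medskip
The criterion was designed for the two results below, which are Theorems~1.1 and~1.2 of~\cite{CV}. In both, $d\geq2$ and $\partial$ is the set of states with a zero coordinate. We write $\NN=\{1,2,\ldots\}$ and denote by $(e_i)$ the canonical basis of $\RR^d$.

\begin{thm}
\label{thm:LV-BD}
Let $E=\NN^d$, and let $X$ jump from $x$ to $x+e_i$ at rate $x_i(\lambda_i+\sum_j\gamma_{ij}x_j)$ and to $x-e_i$ at rate $x_i(\mu_i+\sum_jc_{ij}x_j)$, where $\lambda_i,\mu_i>0$ and $\gamma_{ij},c_{ij}\geq0$. If $\sum_{i,j}x_i(c_{ij}-\gamma_{ij})x_j>0$ on $\RR_+^d\setminus\{0\}$, then $X$ has a unique quasi-stationary distribution and~\eqref{eq:conv} holds.
\end{thm}

\begin{thm}
\label{thm:LV-SDE}
Let $E=(0,\infty)^d$, and let $X$ solve
\[
dX^i_t=\sqrt{\gamma_iX^i_t}\,dB^i_t+X^i_t\Big(r_i-\sum_jc_{ij}X^j_t\Big)dt,\qquad 1\leq i\leq d,
\]
where the $B^i$ are independent Brownian motions, $\gamma_i>0$, $r_i\in\RR$, $c_{ij}\geq0$ and $c_{ii}>0$. Then $X$ has a unique quasi-stationary distribution and~\eqref{eq:conv} holds.
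\end{thm}

Section~\ref{sec:criterion} states the criterion, Theorem~\ref{thm:main}, and Section~\ref{sec:proofs} contains its complete proof. Sections~\ref{sec:BD} and~\ref{sec:SDE} deduce the two theorems above, in the general forms given in~\cite{CV} and with simpler Lyapunov functions.

\section{The Lyapunov criterion for uniform convergence of conditional distributions}
\label{sec:criterion}

\subsection{Setting and notation}

The setting is that of~\cite{CV}, which follows~\cite{MT}. The process $X$ is a c\`adl\`ag time-homogeneous Markov process on a metric space $E\cup\partial$. Fix $o\in E$ and set, for $n\geq1$,
\[
O_n=\Big\{x\in E:\ \operatorname{dist}(x,\partial)>\tfrac1{n+1},\ \operatorname{dist}(x,o)<n+1\Big\},
\]
and $T_n=\inf\{t\geq0:X_t\notin O_n\}$. We say that $X$ is \emph{regularly absorbed} if, for all $x\in E$, we have $T_n\uparrow\td$ $\PP_x$-almost surely and $\PP_x(t<\td)>0$ for all $t\geq0$. In this case $E=\bigcup_nO_n$, since $T_n=0$ when $X_0\notin O_n$.

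For $x\in E$, we write
\[
P_tf(x)=\EE_x[f(X_t)\one_{t<\td}],\qquad h_t(x)=P_t1(x)=\PP_x(t<\td).
\]
Thus $(P_t)$ is a sub-Markov semigroup on $E$, and $h_t$ is positive and non-increasing in $t$. All functions are measurable, and $\|\cdot\|$ is the supremum norm.

\begin{dfn}
A function $f$ on $E\cup\partial$ is in the domain of the \emph{weakened generator} $L$ if there is a function $Lf$ on $E$ such that, for all $x\in E$, $t\geq0$ and $n\geq1$, we have $\EE_x\int_0^{t\wedge T_n}|Lf(X_s)|\,ds<\infty$ and
\begin{equation}
\label{eq:dynkin}
\EE_xf(X_{t\wedge T_n})=f(x)+\EE_x\int_0^{t\wedge T_n}Lf(X_s)\,ds.
\end{equation}
\end{dfn}

\begin{dfn}
A couple $(V,\varphi)$ of functions in the domain of $L$ is \emph{admissible} if
\begin{itemize}
\item[(i)] both are bounded, vanish on $\partial$, and have a positive lower bound on each $O_n$;
\item[(ii)] $\inf_{E\setminus O_n}V/\varphi\to\infty$ as $n\to\infty$;
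\item[(iii)] $V(X_{T_n})\to0$ almost surely on $\{\td<\infty\}$.
\end{itemize}
For such a couple and a given $\eps>0$, we set $W=V^{1+\eps}/\varphi^\eps$ on $E$.
\end{dfn}

\subsection{The non-linear criterion}

\begin{hyp}
\label{hyp:drift}
There are constants $C_1,C_2,C_3,\eps,r_0,p_0>0$ such that, on $E$,
\begin{equation}
\label{eq:drift}
L\varphi\geq-C_1\varphi,\qquad LV+C_2W\leq C_3\varphi,
\end{equation}
and
\begin{equation}
\label{eq:survival}
h_{r_0}\leq p_0V.
\end{equation}
\end{hyp}

The drift inequalities enter the proof only through the next two estimates.

\begin{prop}
\label{prop:key}
Let $X$ be regularly absorbed and let $(V,\varphi)$ be an admissible couple satisfying~\eqref{eq:drift}. There is a constant $A>0$ such that, on $E$,
\begin{gather}
P_1V\leq A\,P_1\varphi,\label{eq:fixed}\\
\int_0^1P_tW\,dt\leq A.\label{eq:average}
\end{gather}
\end{prop}

The second assumption is local.

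\begin{hyp}
\label{hyp:local}
There is a probability measure $\nu$ on $E$ and, for each $n\geq1$, there are constants $a_n,\theta_n>0$ and $D_n\geq1$ such that, for all $x,y\in O_n$ and $t\geq0$,
\[
\PP_x(X_{\theta_n}\in\cdot)\geq a_n\nu\qquad\text{and}\qquad h_t(x)\leq D_nh_t(y).
\]
\end{hyp}

\begin{thm}
\label{thm:main}
Let $X$ be regularly absorbed. Suppose that some admissible couple satisfies Assumption~\ref{hyp:drift}, and that Assumption~\ref{hyp:local} holds. Then $X$ has a unique quasi-stationary distribution $\nu_{QSD}$, and there are $C,\gamma>0$ such that~\eqref{eq:conv} holds for all $t\geq0$ and all probability measures $\mu$ on $E$.
\end{thm}

\begin{rem}
This contains~\cite[Theorem~2.4]{CV}. There, the first inequality of~\eqref{eq:drift} is replaced by $-L\varphi\leq C_1\one_{O_{k_0}}$, and~\eqref{eq:survival} is required outside some $O_{\ell_0}$. By~(i), these conditions imply ours after a change of constants. The following further hypotheses of~\cite{CV} are not used here: the strong Markov property, the finiteness of $\td$, and the exponential moments of the entry times in the sets $\overline{O_n}$ (Assumption~3 of that paper).
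\end{rem}

\section{Proofs of the results of Section~\ref{sec:criterion}}
\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:key}}
\label{sec:pf-prop}

Fix $x\in E$. We first let $n\to\infty$ in~\eqref{eq:dynkin}, for $f=V$ and $f=-\varphi$. By (i) and (ii), $|f|$ is at most a constant times $V$. So, by (iii), $f(X_{t\wedge T_n})\to f(X_t)\one_{t<\td}$ boundedly. By~\eqref{eq:drift}, $Lf$ is bounded above by a constant $c$, and monotone convergence applies to $c-Lf$. Hence
\[
P_tf(x)=f(x)+\int_0^tP_sLf(x)\,ds,
\]
and the integral converges absolutely. Thus $u(t)=P_t\varphi(x)$ and $v(t)=P_tV(x)$ are absolutely continuous and, for almost every $t$,
\begin{equation}
\label{eq:ode}
u'(t)\geq-C_1u(t),\qquad v'(t)\leq C_3u(t)-C_2P_tW(x).
\end{equation}
Integrating the second inequality gives $C_2\int_0^1P_tW(x)\,dt\leq\|V\|+C_3\|\varphi\|$, which is~\eqref{eq:average}.

Now let $k=1+1/\eps$ and $B=\sup_{z\geq0}(kz-C_2z^{1+\eps})<\infty$. With $z=t^{1/\eps}V/\varphi$, we have
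\[
kt^{k-1}V-C_2t^kW=(kz-C_2z^{1+\eps})\,\varphi\leq B\varphi .
\]
Therefore~\eqref{eq:ode} gives $(t^kv)'\leq(B+C_3)\,u$ almost everywhere on $[0,1]$. It also shows that $e^{C_1t}u(t)$ is non-decreasing, so that $u\leq e^{C_1}u(1)$ on $[0,1]$. Integrating, we get $v(1)\leq(B+C_3)e^{C_1}u(1)$, which is~\eqref{eq:fixed}.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

\noindent\textit{Step 1: Proof of (A1).}
By (ii), choose $n$ such that $2A\varphi\leq V$ outside $O_n$. Then~\eqref{eq:fixed} gives $P_1V\leq\frac12P_1V+A\|\varphi\|P_1\one_{O_n}$. Set $T=1+\theta_n+r_0$. By~\eqref{eq:survival},
\[
h_T\leq P_1h_{r_0}\leq p_0P_1V\leq2p_0A\|\varphi\|\,P_1\one_{O_n}.
\]
For $f\geq0$, Assumption~\ref{hyp:local} gives $P_Tf=P_1P_{\theta_n}P_{r_0}f\geq a_n\nu(P_{r_0}f)\,P_1\one_{O_n}$. Hence
\begin{equation}
\label{eq:A1}
P_Tf\geq\alpha(f)\,h_T\quad\text{for all }f\geq0,\qquad\text{where }\alpha=\frac{a_n\,\nu P_{r_0}}{2p_0A\|\varphi\|}.
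\end{equation}
The measure $\alpha$ is non-zero because $h_{r_0}>0$, and $f=1$ shows that $\alpha(E)\leq1$.

\medskip
\noindent\textit{Step 2: Proof of (A2).}
Let $g(t)=\alpha(h_t)$ and $q=g(T)\in(0,1]$. Taking $f=h_t$ in~\eqref{eq:A1} and integrating against $\alpha$, we get
\begin{equation}
\label{eq:lower}
g(t+T)\geq q\,g(t).
\end{equation}
Since $W/V=(V/\varphi)^\eps$, we can choose $m$ such that $\alpha(O_m)>0$ and $p_0V\leq\frac q{2A}W$ outside $O_m$. On $O_m$, Assumption~\ref{hyp:local} gives $h_{t+r_0}\leq h_t\leq Dg(t)$, with $D=D_m/\alpha(O_m)\geq1$. Outside $O_m$, we use $h_{t+r_0}\leq\|h_t\|h_{r_0}\leq\|h_t\|p_0V$. Thus, on all of $E$,
\[
h_{t+r_0}\leq Dg(t)+\frac q{2A}\,\|h_t\|\,W.
\]
As $T\geq1+r_0$, we have $h_{t+T}\leq\int_0^1P_sh_{t+r_0}\,ds$. So~\eqref{eq:average} yields $\|h_{t+T}\|\leq Dg(t)+\frac q2\|h_t\|$ and, by~\eqref{eq:lower},
\[
\frac{\|h_{t+T}\|}{g(t+T)}\leq\frac Dq+\frac12\,\frac{\|h_t\|}{g(t)}.
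\]
For $t\leq T$ we have $\|h_t\|/g(t)\leq1/q$. By induction, with $M=2D/q\geq2$,
\begin{equation}
\label{eq:A2}
\|h_t\|\leq Mg(t)\quad\text{for all }t\geq0.
\end{equation}

\medskip
\noindent\textit{Step 3: Conclusion.}
Fix $f$ with $|f|\leq1$, and let $I_t$ and $S_t$ be the infimum and the supremum of $P_tf/h_t$ on $E$. Applying $P_s$ to $I_th_t\leq P_tf\leq S_th_t$ shows that the intervals $[I_t,S_t]$ decrease with $t$. Apply~\eqref{eq:A1} to the non-negative functions $P_tf-I_th_t$ and $S_th_t-P_tf$, and divide by $h_{t+T}\leq\|h_t\|h_T\leq Mg(t)h_T$. This gives
\[
I_{t+T}-I_t\geq\frac{\alpha(P_tf-I_th_t)}{Mg(t)},\qquad
S_t-S_{t+T}\geq\frac{\alpha(S_th_t-P_tf)}{Mg(t)}.
\]
The two right-hand sides add up to $(S_t-I_t)/M$. Hence $S_{t+T}-I_{t+T}\leq(1-1/M)(S_t-I_t)$, and
\[
S_t-I_t\leq2(1-1/M)^{\lfloor t/T\rfloor}\leq4e^{-\gamma t},\qquad\gamma=\frac1{MT}.
\]

For a probability measure $\mu$ on $E$, let $\mu_s=\PP_\mu(X_s\in\cdot\mid s<\td)$. Then $\mu_s(f)=\mu(P_sf)/\mu(h_s)$ lies in $[I_t,S_t]$ whenever $s\geq t$. So $\|\mu_s-\mu'_{s'}\|_{TV}\leq4e^{-\gamma t}$ for all initial distributions $\mu,\mu'$ and all $s,s'\geq t$. By completeness, $\mu_t$ converges in total variation to a probability measure $\nu_{QSD}$ which does not depend on $\mu$, and~\eqref{eq:conv} holds with $C=4$. Letting $t\to\infty$ in $\mu_{t+s}(f)=\mu_t(P_sf)/\mu_t(h_s)$ shows that $\nu_{QSD}$ is quasi-stationary. Any quasi-stationary $\mu$ satisfies $\mu=\mu_t\to\nu_{QSD}$, which proves uniqueness.\qed

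\section{Application to multitype birth and death processes}
\label{sec:BD}

In the last two sections, $|x|=x_1+\dots+x_d$, the distance is the $\ell^1$ distance, and $c,C$ denote positive constants which may change from line to line.

Let $E=\NN^d$ and $\partial=\ZZ_+^d\setminus E$. Until absorption, $X$ jumps from $x$ to $x+e_i$ at rate $x_ib_i(x)$ and to $x-e_i$ at rate $x_id_i(x)$, where $b_i,d_i>0$. For $x\in E$, set
\[
b_*(x)=\sum_ix_ib_i(x),\quad d_*(x)=\sum_{i:\,x_i\geq2}x_id_i(x),\quad\kappa(x)=\sum_{i:\,x_i=1}d_i(x),
\]
and let $\underline d(k)=\min_{|x|=k}(d_*-b_*)(x)$ and $\bar d(k)=k\max_{|x|=k}\kappa(x)$.

\begin{thm}[{\cite[Theorem~4.1]{CV}}]
\label{thm:BD}
Suppose that, for some $\eta>0$, we have $\underline d(k)/k^{1+\eta}\to\infty$ and $\underline d(k)\geq\eta\bar d(k)$ for large $k$. Then the conclusion of Theorem~\ref{thm:main} holds.
\end{thm}

For the rates of Theorem~\ref{thm:LV-BD}, $\underline d(k)\geq ck^2-Ck$ and $\bar d(k)\leq Ck^2$, so any small $\eta$ is suitable.

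\begin{proof}
The sets $O_n$ are finite, so every function is in the domain of $L$. If $F(x)=f(|x|)\one_E(x)$ with $f\geq0$ smooth on $[1,\infty)$, and $k=|x|$, then
\[
LF=b_*\,[f(k+1)-f(k)]+d_*\,[f(k-1)-f(k)]-\kappa f(k).
\]
Comparing $f$ with its tangent at $k$, we find
\begin{align*}
LF&\leq-f'(k)\,\underline d(k)&&\text{if $f$ is concave and increasing,}\\
LF&\geq-f'(k)\,\underline d(k)-f(k)\,\bar d(k)/k&&\text{if $f$ is convex and decreasing.}
\end{align*}

For $f(k)=k$, the function $LF$ is bounded above, and~\eqref{eq:dynkin} shows that the decreasing events $\{T_n\leq t,\ X_{T_n}\in E\}$ have probability tending to $0$. So almost surely either $T_n\to\infty$, or $X_{T_n}\in\partial$ for large $n$. Hence $X$ is regularly absorbed, and (iii) holds for any $V$ vanishing on $\partial$.

Take $\varphi=k^{-1/\eta}\one_E$, $V=(2-k^{-\eta/2})\one_E$ and $\eps=\eta^2/2$. This couple is admissible, and~\eqref{eq:survival} holds because $V\geq1$ on $E$. For large $k$,
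\[
L\varphi\geq k^{-1-1/\eta}\Big(\frac{\underline d(k)}\eta-\bar d(k)\Big)\geq0,\qquad
LV+W\leq k^{\eta/2}\Big(2^{1+\eps}-\frac{\eta\,\underline d(k)}{2k^{1+\eta}}\Big)\leq0 .
\]
Only finitely many states remain, so~\eqref{eq:drift} holds for large $C_1$ and $C_3$.

Finally, $\PP_y(X_1=x)>0$ for all $x,y\in E$, and $h_t(y)\geq h_{t+1}(y)\geq\PP_y(X_1=x)h_t(x)$. As $O_n$ is finite, Assumption~\ref{hyp:local} holds with $\nu=\delta_o$.
\end{proof}

\section{Application to multitype Feller diffusions}
\label{sec:SDE}

Let $E=(0,\infty)^d$ and $\partial=\RR_+^d\setminus E$. Until absorption, $X$ solves
\[
dX^i_t=\sqrt{\gamma_iX^i_t}\,dB^i_t+X^i_t\,r_i(X_t)\,dt,\qquad1\leq i\leq d,
\]
where $\gamma_i>0$ and the functions $r_i$ are locally H\"older on $\RR_+^d$.

\begin{thm}[{\cite[Theorem~5.1]{CV}}]
\label{thm:SDE}
Suppose that there are $\eta\in(0,1)$, $B_a>a>0$ and $C_a,D_a>0$ such that, for all $x$ and $i$,
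\begin{equation}
\label{eq:hyp-SDE}
r_i(x)\leq a^\eta-x_i^\eta,\qquad
\sum_{j:\,x_j\geq B_a}r_j(x)\leq C_a\Big(\sum_{j:\,x_j\leq a}r_j(x)+D_a\Big).
\end{equation}
Then the conclusion of Theorem~\ref{thm:main} holds.
\end{thm}

For the growth rates of Theorem~\ref{thm:LV-SDE}, the first condition holds with $\eta=1/2$ and $a$ large. In the second, the left-hand sum is at most $C-c|x|$ and the right-hand sum is at least $-C(1+|x|)$, so it holds with $C_a=c/C$ and $D_a$ large.

\begin{proof}
The equation is locally uniformly elliptic in $E$. It therefore defines a Markov process up to $\zeta=\lim T_n$, and $\PP_x(t<\zeta)>0$. Each $e^{-a^\eta t}X^i_t$ is a non-negative local supermartingale, so $X_t$ converges to a point of $\partial$ as $t\uparrow\zeta$ on $\{\zeta<\infty\}$. Thus $X$ is regularly absorbed, and (iii) holds for any continuous $V$ vanishing on $\partial$. By It\^o's formula, functions which are $C^2$ on $E$ are in the domain of $L=\sum_i(\frac{\gamma_i}2x_i\partial_i^2+x_ir_i\partial_i)$. If $F(x)=\prod_if(x_i)$ with $f>0$, and $\psi(y)=yf'(y)/f(y)$, then
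\begin{equation}
\label{eq:product}
\frac{LF}F=\sum_i\psi(x_i)r_i(x)+\sum_i\frac{\gamma_i}2\Big(\psi'(x_i)-\frac{\psi(x_i)(1-\psi(x_i))}{x_i}\Big).
\end{equation}

\medskip
\noindent\textit{Step 1: The function $\varphi$.}
Let $\beta=1/C_a$. Choose $\psi$ smooth and non-increasing, equal to $1$ on $(0,a/2]$, to $0$ at $a$, and to $-\beta$ on $[B_a,\infty)$. Let $f_1(y)=\exp\int_1^y\psi(s)\,ds/s$ and $\varphi(x)=\prod_if_1(x_i)$. Then $f_1(y)$ is proportional to $y$ near $0$ and to $y^{-\beta}$ near $\infty$. The second sum in~\eqref{eq:product} is bounded. Since $r_i-a^\eta\leq0$ and the bounded function $\psi$ satisfies $\psi\leq\one_{(0,a]}-\beta\one_{[B_a,\infty)}$, we get
\[
\frac{L\varphi}\varphi\geq\sum_{i:\,x_i\leq a}r_i-\beta\sum_{i:\,x_i\geq B_a}r_i-C\geq-D_a-C .
\]

\medskip
\noindent\textit{Step 2: The function $V$.}
Let $\sigma=\eta/2$, $f_2(y)=y^\sigma/(1+y^\sigma)$ and $V(x)=\prod_if_2(x_i)$. Now $\psi(y)=\sigma/(1+y^\sigma)$ is decreasing and less than $1/2$. With $N(x)=\sum_i(x_i^{-1}+x_i^\sigma)$, formula~\eqref{eq:product} gives
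\[
\frac{LV}V\leq\sum_i\frac{\sigma}{1+x_i^\sigma}\Big(a^\eta-x_i^{2\sigma}-\frac{\gamma_i}{4x_i}\Big)\leq C-cN .
\]
The positive continuous function $f_2/f_1$ is of order $y^{\sigma-1}$ at $0$ and $y^\beta$ at $\infty$. Hence $(V,\varphi)$ is admissible, and $W/V=(V/\varphi)^\eps\leq CN$ for $1/\eps=d(1+\beta/\sigma)$. For small $C_2$, it follows that $LV+C_2W\leq(C-cN/2)V$. The right-hand side is negative outside a compact subset of $E$, and so it is at most $C_3\varphi$ on $E$ for large $C_3$. This proves~\eqref{eq:drift}.

\medskip
\noindent\textit{Step 3: Proof of~\eqref{eq:survival}.}
Let $r_0=a^{-\eta}$ and $\gamma_*=\min_i\gamma_i$. For $0\leq t<r_0$, set
\[
\xi(t)=\frac4{\gamma_*(r_0-t)},\qquad G(t,x)=\prod_i\big(1-e^{-\xi(t)x_i}\big).
\]
We have $a^\eta\xi\leq\xi'=\gamma_*\xi^2/4$, so
\[
(\partial_t+L)G=\sum_ix_ie^{-\xi x_i}\Big(\xi'+r_i\xi-\frac{\gamma_i}2\xi^2\Big)\prod_{j\neq i}\big(1-e^{-\xi x_j}\big)\leq0 .
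\]
Thus $G(t,X_t)$ is a supermartingale with values in $[0,1]$. On $\{r_0<\td\}$, it tends to $1$ as $t\uparrow r_0$. By Fatou's lemma, $h_{r_0}(x)\leq G(0,x)\leq\prod_i\min(1,\xi(0)x_i)\leq p_0V(x)$ for some $p_0$.

\medskip
\noindent\textit{Step 4: Proof of Assumption~\ref{hyp:local}.}
As in~\cite{CV}, we use the parabolic Harnack inequality of Krylov and Safonov~\cite{KS}, here in its usual chained form. If $U$ is a connected open set, relatively compact in $E$, and $K\subset U$ is compact, there is a constant $H$ such that $u(1,x)\leq Hu(2,y)$ for all $x,y\in K$ and all non-negative classical solutions of $\partial_tu=Lu$ on $(0,\infty)\times U$.

Take $K=\overline{O_n}\cup\{o\}$ and $0\leq f\in C_c^\infty(E)$. Let $U'$ be a smooth domain, relatively compact in $E$, which contains $U$ and the support of $f$, and let $\tau'$ be its exit time. Then $u(t,x)=\EE_x[f(X_t)\one_{t<\tau'}]$ is the classical solution of $\partial_tu=Lu$ in $U'$ with initial value $f$ and zero boundary values~\cite[Chapter~6]{Friedman}. Since $H$ does not depend on $U'$, we may let $U'\uparrow E$ and obtain
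\[
P_1f(x)\leq H\,P_2f(y)\qquad\text{for all }x,y\in K.
\]
This inequality between finite Borel measures extends to all measurable $f\geq0$. The choice $x=o$ gives the first part of Assumption~\ref{hyp:local}, with $\nu=\delta_oP_1/h_1(o)$, $\theta_n=2$ and $a_n=h_1(o)/H$. For $t\geq2$, the choice $f=h_{t-2}$ gives $h_t(x)\leq h_{t-1}(x)\leq Hh_t(y)$. For $t\leq2$, we have $h_t(y)\geq h_2(y)\geq a_n\geq a_nh_t(x)$. This gives the second part, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCG}
V.~Bansaye, B.~Cloez and P.~Gabriel.
Ergodic behavior of non-conservative semigroups via generalized Doeblin's conditions.
\emph{Acta Appl. Math.}, 166, 2020. arXiv:1710.05584.

\bibitem{BCGM}
V.~Bansaye, B.~Cloez, P.~Gabriel and A.~Marguet.
A non-conservative Harris ergodic theorem.
\emph{J. Lond. Math. Soc.}, 106, 2022. arXiv:1903.03946.

\bibitem{CV16}
N.~Champagnat and D.~Villemonais.
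Exponential convergence to quasi-stationary distribution and $Q$-process.
\emph{Probab. Theory Related Fields}, 164:243--283, 2016.

\bibitem{CV16b}
N.~Champagnat and D.~Villemonais.
Population processes with unbounded extinction rate conditioned to non-extinction.
arXiv:1611.03010, 2016.

\bibitem{CV}
N.~Champagnat and D.~Villemonais.
Lyapunov criteria for uniform convergence of conditional distributions of absorbed Markov processes.
\emph{Stochastic Process. Appl.}, 135, 2021. Numbering refers to arXiv:1704.01928.

\bibitem{CV23}
N.~Champagnat and D.~Villemonais.
General criteria for the study of quasi-stationarity.
\emph{Electron. J. Probab.}, 28, article no.~22, 2023.

\bibitem{Friedman}
A.~Friedman.
\emph{Stochastic Differential Equations and Applications, Vol.~1}.
Academic Press, 1975.

\bibitem{KS}
N.~V. Krylov and M.~V. Safonov.
A certain property of solutions of parabolic equations with measurable coefficients.
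\emph{Izv. Akad. Nauk SSSR Ser. Mat.}, 44:161--175, 1980.

\bibitem{KLR}
M.~Kunze, L.~Lorenzi and A.~Rhandi.
Kernel estimates for nonautonomous Kolmogorov equations.
\emph{Adv. Math.}, 287, 2016. arXiv:1308.1926.

\bibitem{MT}
S.~P. Meyn and R.~L. Tweedie.
Stability of Markovian processes III: Foster--Lyapunov criteria for continuous-time processes.
\emph{Adv. in Appl. Probab.}, 25:518--548, 1993.

\bibitem{Spina}
C.~Spina.
Kernel estimates for a class of Kolmogorov semigroups.
\emph{Arch. Math. (Basel)}, 91, 2008.

\end{thebibliography}

\end{document}
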